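# Exact Ordering of the Covalent Excited States of Linear Polyenes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove ordering theorems for the excited states of the Pariser-Parr-Pople-Peierls model in its covalent (Heisenberg) limit, for every even chain length and every set of bond strengths. The first excited singlet is non-degenerate and, in a centrosymmetric chain, is the $2^1A_g^+$ state. It lies strictly below the lowest quintet, so the triplet-pair binding energy is positive for every arrangement of solitons, before and after lattice relaxation. Its transition bond orders alternate strictly in sign. For each spin $S\ge1$, the second level is non-degenerate and lies below the lowest level of spin $S+1$. These results extend the Lieb-Mattis theorem to the second level of each spin. For the full model with Ohno interactions, they give $E(2^1A_g^+)<E(1^5A_g^+)<E(1^1B_u^-)$ for both vertical and relaxed energies, at each chain length and sufficiently strong coupling.

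## I. Introduction

The lowest excited singlet of a long polyene is dark. Hudson and Kohler [1] observed this $2^1A_g^+$ state below the dipole-allowed $1^1B_u^-$ state, and Schulten, Karplus and Tavan [2] identified it as a pair of triplets. Each triplet relaxes into two neutral solitons, so the dark state contains four [3]. Table I lists the states that concern us.

**Table I.** The principal states. $E_n(S)$ is the $n$th covalent multiplet of spin $S$, counted with multiplicity.

| State | $1^1A_g^+$ | $2^1A_g^+$ | $1^3B_u^+$ | $1^3A_g^+$ | $1^5A_g^+$ | $1^1B_u^-$ |
|---|---|---|---|---|---|---|
| Level | $E_1(0)$ | $E_2(0)$ | $E_1(1)$ | $E_2(1)$ | $E_1(2)$ | ionic |

Barford, Bursill and Lavrentiev [4] applied the density matrix renormalisation group to the Pariser-Parr-Pople-Peierls model on up to 102 sites. They found the relaxed $2^1A_g^+$ state below the $1^1B_u^-$ state, and an attraction between its two soliton-antisoliton pairs. Later calculations put the binding at about 0.3 eV [5]. Barford's reduced-basis theory attributes it to mixing with a charge-transfer exciton, and predicts unbinding in long chains above a critical Coulomb interaction [6]. Most recently, Ichert and Barford [7] computed the triplet-pair binding energy

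$$\Delta E_{TT}=E(1^5A_g^+)-E(2^1A_g^+) \tag{1}$$

for 8 to 14 sites.

These results are numerical or approximate, and refer to particular geometries. The Lieb-Mattis theorem [8] holds at every geometry, but it orders only the *lowest* levels of each spin: they are non-degenerate, and $E_1(S)<E_1(S+1)$. It says nothing about the dark state. Our aims are:

1. To prove that the first excited singlet of the covalent limit is non-degenerate, and to determine its symmetry.
2. To prove that $\Delta E_{TT}>0$ in that limit, for all lengths and geometries.
3. To obtain the corresponding ordering for every spin.
4. To deduce the vertical and relaxed ordering in the full model at strong coupling.

Section II defines the models and states the results. Sections III and IV treat the singlets, section V the higher spins, and section VI the full model. Section VII concerns solitons and bond orders, and section VIII discusses what remains open.

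Several other works bear on ours. Spin and valence bond models of polyenes were developed in [9], and two-triplet bound states of periodic dimerised chains were found by analytic approximations and series expansions [10]. We use the Potts representation of Temperley and Lieb [11]. Valence bond positivity was used to order ferromagnetic levels in [12], and random-cluster inequalities were applied to antiferromagnetic chains by Aizenman and Nachtergaele [13]. The use of an increasing second eigenfunction comes from the theory of monotone Markov chains [14]. The closest analogue of our singlet-quintet inequality is due to Duminil-Copin and Manolescu [15], who showed that covariances dominate four-arm probabilities in the homogeneous planar random-cluster model near criticality.

## II. The Pariser-Parr-Pople-Peierls Model

Consider $N=2m\ge4$ atoms with $N$ electrons. Up to a constant, the electronic Hamiltonian is $\mathcal H=K+H_C$, where

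$$K=-\sum_{k=1}^{N-1}\sum_\sigma t_k\,(c^\dagger_{k+1\sigma}c_{k\sigma}+\text{h.c.}),\qquad H_C=\frac12\sum_{i,j}V_{ij}(n_i-1)(n_j-1), \tag{2}$$

and $V_{ij}=U/\sqrt{1+(Ur_{ij}/14.397)^2}$ is the Ohno interaction. The transfer integrals $t_k>0$ and distances $r_{ij}$ depend on the geometry $G$. The lattice adds an elastic energy $W(G)$, which may be any continuous function. Vertical energies are evaluated at the ground state geometry. Relaxed energies are obtained by minimising each level, plus $W$, over $G$.

The covalent limit, derived in section VI, is

$$H_S=-\sum_kJ_kP_k,\qquad J_k=\frac{4t_k^2}{U-V_{k,k+1}},\qquad P_k=\tfrac14-\mathbf S_k\cdot\mathbf S_{k+1}. \tag{3}$$

A chain is centrosymmetric if it is invariant under $i\to N+1-i$.

**Theorem 1.** Let $J_1,\dots,J_{N-1}$ be arbitrary positive numbers.

(a) $E_2(0)$ is non-degenerate. In a centrosymmetric chain it has the parity of the ground state.

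(b) $E_2(0)<E_1(2)$.

(c) The two lowest singlets $\psi_1,\psi_2$ can be chosen so that $(-1)^k\langle\psi_2|P_k|\psi_1\rangle>0$ on every bond.

(d) For $1\le S<N/2$, the level $E_2(S)$ is a single multiplet and $E_2(S)<E_1(S+1)$. In a centrosymmetric chain its parity is opposite to that of $E_1(S)$.

The proofs of (a)-(c) also allow a bond $J_N>0$ joining atoms $N$ and 1, so those parts hold for even rings.

For the full model, let $G$ range over a compact set $\mathcal G$ of geometries with distinct atomic positions. This set may incorporate a fixed chain length. Write $t_k=t_0\tau_k(G)$, where the $\tau_k$ are fixed, positive and continuous.

**Theorem 2.** For each $N$, $U>0$ and $\mathcal G$ there is a $t_*>0$ such that, for $0<t_0<t_*$, parts (a), (b) and (d) hold for $\mathcal H$ throughout $\mathcal G$. Moreover,

$$E(2^1A_g^+)<E(1^5A_g^+)<E(1^1B_u^-) \tag{4}$$

at every geometry, and also after each state has relaxed separately.

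When there is no inversion centre, the labels in Eq. (4) mean the second singlet, the lowest quintet and the lowest singlet of odd particle-hole symmetry.

## III. Singlet States of the Heisenberg Model

Set $e_k=2P_k$ and $M=\sum_kJ_ke_k=-2H_S$. Denote the singlet eigenvalues of $M$ by $\mu_1\ge\mu_2\ge\dots\ge0$.

### A. Valence bond diagrams

A Rumer diagram $\pi$ is a non-crossing pairing of the atoms. Each line joins an odd atom $x$ to an even atom $y$, and represents $\uparrow_x\downarrow_y-\downarrow_x\uparrow_y$. The product states $|\pi\rangle$ form a basis of the singlets, and

$$e_k|\pi\rangle=\omega_k(\pi)\,|\pi_k\rangle . \tag{5}$$

If $(k,k+1)$ is a line of $\pi$, then $\pi_k=\pi$ and $\omega_k=2$. Otherwise the lines $(k,x),(k+1,y)$ become $(k,k+1),(x,y)$, and $\omega_k=1$.

Call atoms $2i-1$ and $2i$ the $i$th ethylene unit. Rumer diagrams correspond one-to-one to non-crossing partitions of the $m$ units. A block $\{i_1<\dots<i_r\}$ stands for the lines

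$$(2i_1,2i_2-1),\ \dots,\ (2i_{r-1},2i_r-1),\ (2i_r,2i_1-1).$$

The moves $\pi\to\pi_k$ then have a simple form:

- For $k=2i$, merge the blocks of $i$ and $i+1$ (with $m+1\equiv1$ on a ring).
- For $k=2i-1$, isolate $i$ as a block of its own.

Write $\pi\le\pi'$ if every block of $\pi$ is contained in a block of $\pi'$, and let $|\pi|$ be the number of blocks. Even moves go up in this order and odd moves go down. Every move preserves the order: $\pi\le\pi'$ implies $\pi_k\le\pi'_k$.

Let $\sigma_r$ consist of the block $\{1,\dots,r\}$ and singletons. The Kekulé diagram $\sigma_1$ is the least element, and $\sigma_m$ is the greatest.

Isolations take any diagram to $\sigma_1$. Conversely, any diagram can be built from $\sigma_1$, outermost blocks first, by merging an interval and isolating its unwanted units. The matrix of $M$ is therefore non-negative and irreducible. By the Perron-Frobenius theorem, $\mu_1>\mu_2$ and

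$$\psi_1=\sum_\pi v(\pi)|\pi\rangle,\qquad v(\pi)>0,\qquad a(\pi)\equiv\langle\psi_1|\pi\rangle>0 .$$

We also need to move two diagrams together.

**Lemma 1.** Given $\pi<\pi'$ and $1\le r<m$, some sequence of moves with $k\le N-1$, applied to both diagrams, takes $(\pi,\pi')$ to $(\sigma_r,\sigma_{r+1})$.

*Proof.* Choose $i<j$ that share a block in $\pi'$ but not in $\pi$, and isolate every other unit. The lower diagram becomes $\sigma_1$, and the upper has the single non-trivial block $\{i,j\}$.

Now merge one member of this block with a neighbouring unit outside it, and then isolate that member. This shifts the member by one step and restores $\sigma_1$ below. Repeating, we bring the block to $\{r,r+1\}$. Finally, merge units $1,\dots,r$. ∎

### B. A correlation inequality

Define

$$c_k(\pi)=J_k\,\omega_k(\pi)\,\frac{a(\pi_k)}{a(\pi)},\qquad (Tf)(\pi)=\sum_kc_k(\pi)f(\pi_k). \tag{6}$$

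By Eq. (5), a singlet $\psi$ satisfies $M\psi=\mu\psi$ exactly when $f(\pi)=\langle\psi|\pi\rangle/a(\pi)$ satisfies $Tf=\mu f$. Thus $T$ is diagonalisable with eigenvalues $\mu_n$, and $\sum_kc_k(\pi)=\mu_1$.

**Lemma 2.** If $\pi\le\pi'$, then $c_k(\pi)\le c_k(\pi')$ for even $k$, and $c_k(\pi)\ge c_k(\pi')$ for odd $k$.

*Proof.* Give each unit a colour $s_i\in\{1,2,3,4\}$. On functions of the colours, define

$$\hat e_{2i}\Phi=2\,\delta_{s_is_{i+1}}\Phi,\qquad \hat e_{2i-1}\Phi=\tfrac12\sum_{s_i}\Phi .$$

Let $I_\pi(s)$ be 1 if $s$ is constant on each block of $\pi$, and 0 otherwise. Checking the two kinds of move shows that the functions $2^{-|\pi|}I_\pi$ obey Eq. (5) under $\hat e_k$.

The matrix $\hat M=\sum_kJ_k\hat e_k$ is symmetric, non-negative and irreducible. Let $\Psi>0$ be its leading eigenvector. Then $2^{-|\pi|}\sum_s\Psi(s)I_\pi(s)$ is a positive left eigenvector of $M$ in the Rumer basis, so it is proportional to $a(\pi)$. Put

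$$p_{ij}(\pi)=\frac{\sum_s\Psi(s)I_\pi(s)\,\delta_{s_is_j}}{\sum_s\Psi(s)I_\pi(s)} .$$

Equation (6) becomes

$$c_{2i}(\pi)=2J_{2i}\,p_{i,i+1}(\pi),\qquad c_{2i-1}(\pi)=\begin{cases}2J_{2i-1},& i\text{ a singleton},\\[2pt] \dfrac{J_{2i-1}}{2p_{ij}(\pi_{2i-1})},& j\ne i\text{ in the block of }i.\end{cases} \tag{7}$$

Up to normalisation, $\Psi=\lim_{\tau\to\infty}e^{\tau\hat M}1$. In the Trotter formula for this expression, $e^{\epsilon\hat e_{2i}}$ is a ferromagnetic Potts weight. So is the kernel $\delta_{s_is_i'}+(e^{2\epsilon}-1)/4$ of $e^{\epsilon\hat e_{2i-1}}$. Hence $\Psi$ is a limit of distributions of the last row of finite, zero-field, ferromagnetic four-state Potts models.

In any such model, two sites have equal colours with probability $\frac14+\frac34\phi$. Here $\phi$ is their random-cluster connection probability, which is non-decreasing in every coupling [16]. Inserting $I_\pi$ amounts to adding infinite couplings within the blocks. Passing to the limit gives

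$$\tfrac14\le p_{ij}(\pi)\le p_{ij}(\pi')\qquad(\pi\le\pi'). \tag{8}$$

The lemma follows from Eqs. (7) and (8). The bound $\frac14$ covers the case where $i$ is a singleton in $\pi$ but not in $\pi'$. ∎

### C. The first excited singlet

Call $f$ increasing if $\pi\le\pi'$ implies $f(\pi)\le f(\pi')$. Because $\sum_kc_k$ is constant,

$$Tf(\pi')-Tf(\pi)=\sum_kc_k(\pi')\,[f(\pi'_k)-f(\pi_k)]+R_f(\pi,\pi'), \tag{9}$$

where

$$R_f(\pi,\pi')=\sum_k[c_k(\pi')-c_k(\pi)]\,[f(\pi_k)-f(\pi)]. \tag{10}$$

Suppose $f$ is increasing and $\pi\le\pi'$. By Lemma 2, both brackets in Eq. (10) are non-negative for even $k$, and both are non-positive for odd $k$. Every term on the right of Eq. (9) is therefore non-negative, so $T$ preserves increasing functions.

*Existence.* The strictly increasing functions form an open set containing $-|\pi|$. Choose one whose component $f$ in the $\mu_2$ eigenspace is non-zero, and subtract its constant component. Repeated application of $(1+T)/(1+\mu_2)$ converges to $f$. Thus $f$ is an increasing eigenfunction.

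*Strictness.* Suppose $f(\pi)=f(\pi')$ for some $\pi<\pi'$. The left side of Eq. (9) vanishes, so $f(\pi_k)=f(\pi'_k)$ for all $k\le N-1$. Lemma 1 then gives $f(\sigma_1)=\dots=f(\sigma_m)$. This makes $f$ constant, and hence zero, since $\mu_2\ne\mu_1$. Every non-zero increasing eigenfunction for $\mu_2$ is therefore strictly increasing.

*Uniqueness.* Let $\tilde f$ be another real eigenfunction for $\mu_2$, and put

$$z=\min_{\pi<\pi'}\frac{\tilde f(\pi')-\tilde f(\pi)}{f(\pi')-f(\pi)} .$$

Then $\tilde f-zf$ is increasing but not strictly increasing, so it vanishes.

*Parity.* In a centrosymmetric chain, inversion permutes the Rumer states with the common sign $(-1)^m$ and preserves their order. It therefore fixes both $a$ and $f$, so $\psi_1$ and $\psi_2$ have the same parity.

This proves Theorem 1(a).

## IV. Triplet-Pair Binding

The differences of $f$ between neighbouring diagrams provide a positive comparison function for the quintets.

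Let $\mathcal D$ be the set of pairs $\xi=(\pi,\pi')$ with $\pi<\pi'$ that share all but two of their lines. Call the four atoms on the unshared lines *free*. Define $|\xi\rangle$ to have singlets on the shared lines and spin up on the free atoms.

These vectors include the Rumer basis of the states with $S=S^z=2$. Indeed, such a basis state has four free atoms $d_1<d_2<d_3<d_4$, none enclosed by a line. Pairing them as $(d_1d_2)(d_3d_4)$ gives $\pi$. Pairing them as $(d_1d_4)(d_2d_3)$ merges two blocks of $\pi$, and gives $\pi'$.

The operator $e_k$ acts in one of two ways:

1. If $k$ and $k+1$ are both free, then $e_k|\xi\rangle=0$. Also $\pi_k=\pi'_k$, because each joins $k$ to $k+1$ and joins the other two free atoms.
2. Otherwise $\xi_k=(\pi_k,\pi'_k)$ belongs to $\mathcal D$, and $e_k|\xi\rangle=\omega_k(\pi')|\xi_k\rangle$. Either the shared lines change as in Eq. (5), or a free spin moves to the far end of the adjacent line.

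Define a non-negative matrix on the formal span of $\mathcal D$ by

$$A\xi={\sum_k}'J_k\,\omega_k(\pi')\,\xi_k,$$

where the prime restricts the sum to case 2. The map $\xi\mapsto|\xi\rangle$ intertwines $A$ with $M$, and its range contains all the states with $S=S^z=2$. Every quintet eigenvalue of $M$ is thus an eigenvalue of $A$, and

$$-2E_1(2)\le\rho, \tag{11}$$

where $\rho$ is the spectral radius of $A$.

With $f$ from section III, define

$$\varphi(\xi)=a(\pi')\,[f(\pi')-f(\pi)]>0,$$

and extend $\varphi$ linearly. Multiply Eq. (9) by $a(\pi')$. The terms of case 1 vanish from its first sum, leaving the exact identity

$$\mu_2\,\varphi(\xi)=\varphi(A\xi)+a(\pi')R_f(\xi). \tag{12}$$

By the Perron-Frobenius theorem there is a non-zero $w\ge0$ with $Aw=\rho w$. Summing Eq. (12) against $w$ gives

$$\mu_2-\rho=\frac{\sum_\xi w(\xi)\,a(\pi')\,R_f(\xi)}{\sum_\xi w(\xi)\,\varphi(\xi)}\ \ge0 . \tag{13}$$

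It remains to find one positive term in the numerator. For every move of case 2, we have $\rho\,w(\xi_k)\ge J_kw(\xi)$. The support of $w$ is therefore closed under such moves with $k\le N-1$. The moves of Lemma 1 never make the two diagrams equal, so they are all of case 2. Hence $w(\xi^*)>0$ for $\xi^*=(\sigma_1,\sigma_2)$.

By Eq. (7), the term $k=2$ in Eq. (10) gives

$$R_f(\xi^*)\ge2J_2\,[1-p_{12}(\sigma_1)]\,[f(\sigma_2)-f(\sigma_1)]>0,$$

where $p_{12}(\sigma_1)<1$ because $\Psi>0$. Thus $\mu_2>\rho$, and Eq. (11) yields

$$\Delta E_{TT}=E_1(2)-E_2(0)\ge\tfrac12(\mu_2-\rho)>0 . \tag{14}$$

This proves Theorem 1(b).

## V. States of Higher Spin

Fix $S^z=S$, with $1\le S<N/2$, on the open chain. Describe a spin configuration by its heights $h_x=2\sum_{j\le x}S^z_j$, ordered pointwise. Spins $k$ and $k+1$ are antiparallel when $h$ has a local extremum at $k$. Exchanging them gives a configuration $h^k$.

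After a sign is attached to each down spin on an even atom, $e_k=D_k+X_k$. Here $D_k=1-(h_{k+1}-h_{k-1})^2/4$ is diagonal. The operator $X_k$ sends $h$ to $h^k$ at an extremum and annihilates it otherwise. The leading eigenvector $\Omega(h)$ of $M$ is positive and has spin $S$ [8].

We first show that, with $\vee$ and $\wedge$ denoting the pointwise maximum and minimum,

$$\Omega(h\vee h')\,\Omega(h\wedge h')\ge\Omega(h)\,\Omega(h'). \tag{15}$$

This property of non-negative functions is preserved by products, by limits, and by summation over some of the variables [17]. The factor $e^{\epsilon D_k}$ has it. For $0<\epsilon\le1$, so does the kernel of $1+\epsilon X_k$, which equals $\epsilon^{|h_k-\tilde h_k|/2}$ when $h$ and $\tilde h$ agree away from $k$, and zero otherwise. By the Trotter formula, $\Omega$ is a normalised limit of products of these operators acting on a constant. This proves Eq. (15).

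Put $r_k(h)=J_k\Omega(h^k)/\Omega(h)$ at an extremum, and $r_k(h)=0$ elsewhere. Conjugating $M$ by $\Omega$ and subtracting its leading eigenvalue gives

$$Lg(h)=\sum_kr_k(h)\,[g(h^k)-g(h)].$$

Call $(h,h')$ an elementary pair if $h'=h^x>h$ for some $x$. A function is increasing exactly when its increments on all elementary pairs are non-negative. For such a pair,

$$\begin{aligned}Lg(h')-Lg(h)={}&-C\,[g(h')-g(h)]\\ &+\sum_{|k-x|\ge2}\Big\{r_k(h')[g(h'^k)-g(h^k)]+[r_k(h')-r_k(h)][g(h^k)-g(h)]\Big\}\\ &+\sum_{k=x\pm1}\Big\{r_k(h')[g(h'^k)-g(h')]+r_k(h)[g(h)-g(h^k)]\Big\},\end{aligned} \tag{16}$$

where $C=r_x(h)+r_x(h')+\sum_{|k-x|\ge2}r_k(h')$.

If $g$ is increasing, every term in the two sums is non-negative. In the first sum, Eq. (15) gives $r_k(h')\ge r_k(h)$ at a minimum and the reverse at a maximum. In the second, an extremum next to $x$ can only be a minimum of $h'$ or a maximum of $h$. Hence $L$ plus a large constant preserves increasing functions. As in section III, its second eigenvalue has a non-zero increasing eigenfunction $g$.

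If one elementary increment of $g$ vanishes, then every term in the corresponding Eq. (16) vanishes. An elementary pair is specified by $x$ and the sequence of the other $N-2$ spins. The terms $k=x\pm1$ shift $x$ without changing this sequence, and the terms $|k-x|\ge2$ exchange adjacent spins in it. These steps connect all elementary pairs, so $g$ would be constant, which is impossible.

Thus $g$ is strictly increasing. The uniqueness argument of section III now shows that the second level of the sector $S^z=S$ is non-degenerate.

To find its spin, consider two states of spin $S$. The first has $2S$ up spins followed by nearest-neighbour singlets. The second has nearest-neighbour singlets followed by $2S$ up spins. In our basis, each has equal coefficients on its support. Every configuration of the first lies above every configuration of the second, and they differ at $x=2$.

The $\Omega$-weighted means of $g$ over the two supports are therefore unequal, and cannot both vanish. So $\Omega g$ overlaps a state of spin $S$, and itself has spin $S$. Every multiplet of spin $S+1$ has a member in this sector, so $E_2(S)<E_1(S+1)$.

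Finally, inversion sends $h_x$ to $2S-h_{N-x}$. This reverses the order, so in a centrosymmetric chain it changes the sign of $g$. This proves Theorem 1(d). In particular, the second triplet is the $1^3A_g^+$ state, and it lies below the quintet.

## VI. The Pariser-Parr-Pople-Peierls Model at Strong Coupling

The Ohno function is a positive mixture of Gaussians, so $V_{ij}$ is positive definite for distinct positions. The kernel of $H_C$ is therefore the covalent subspace, in which every $n_i=1$. Let $\Pi$ project onto it, and put $\Pi'=1-\Pi$. By compactness, $H_C\ge\gamma\Pi'$ on $\mathcal G$ for some $\gamma>0$.

Put $\kappa=\max_{\mathcal G}\|K\|$, which is proportional to $t_0$, and suppose $\kappa\le\gamma/4$. Then $\mathcal H$ has $2^N$ levels in $[-\kappa,\kappa]$, and the rest are at least $\gamma-\kappa$. For $|E|\le\kappa$, define

$$F(E)=-\Pi K\Pi'\,(\Pi'\mathcal H\Pi'-E)^{-1}\,\Pi'K\Pi .$$

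We have $\Pi K\Pi=0$, and the inverted operator is positive. Hence $\mathcal H-E$ and its Schur complement $F(E)-E$ have equally many negative and zero eigenvalues. In any sector of spin and parity, the $n$th low level $E$ of $\mathcal H$ is therefore the $n$th eigenvalue of $F(E)$.

A hop across bond $k$ takes a covalent singlet on that bond to an ionic state of energy $U-V_{k,k+1}$, with amplitude of magnitude $2t_k$. It annihilates a triplet. Only a hop across the same bond can restore covalency. Replacing the inverse in $F(E)$ by $H_C^{-1}$ thus gives exactly Eq. (3), and the resolvent identity gives

$$\|F(E)-H_S\|\le\kappa^2\,\frac{2\kappa}{\gamma(\gamma-2\kappa)}\le\frac{4\kappa^3}{\gamma^2}. \tag{17}$$

Corresponding levels of $\mathcal H$ and $H_S$ differ by at most this amount.

Theorem 1 asserts that finitely many level spacings of $H_S$ are positive. Each is $t_0^2$ times a continuous function on $\mathcal G$, so all exceed $\eta t_0^2$ for some $\eta>0$. They remain positive for $\mathcal H$, with the same parities, once $8\kappa^3/\gamma^2<\eta t_0^2$. This holds for small $t_0$.

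The particle-hole operator preserves the covalent subspace and commutes with every $\mathbf S_i$, so it acts there as a scalar. States of the opposite particle-hole symmetry therefore lie in the range of $\Pi'$. It follows that

$$E(1^1B_u^-)\ge\gamma-\kappa>\kappa\ge E(1^5A_g^+).$$

This proves Eq. (4) at every geometry, including the vertical one.

For the relaxed energies, suppose $E_X(G)<E_Y(G)$ throughout $\mathcal G$, and let $G_Y$ minimise $E_Y+W$. Then

$$\min_{\mathcal G}(E_X+W)\le E_X(G_Y)+W(G_Y)<\min_{\mathcal G}(E_Y+W). \tag{18}$$

This completes the proof of Theorem 2.

## VII. Soliton Interactions and Bond Orders

Theorem 1 places no restriction on the positions or widths of the solitons. In the covalent limit, two soliton-antisoliton pairs therefore have a lower energy in the $2^1A_g^+$ state than in the quintet, at every separation. Equation (18) preserves this ordering under relaxation. By part (a), the $2^1A_g^+$ surface also meets no other covalent singlet surface while all $J_k>0$. It has no conical intersections with them, and its Hellmann-Feynman forces are everywhere well defined.

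We now prove part (c). To leading order, the bond order is proportional to $P_k$. Let $\langle\cdot\rangle$ denote the average with probabilities $v(\pi)a(\pi)$, and normalise the increasing eigenfunction so that $\langle\psi_2|\pi\rangle=a(\pi)f(\pi)$. Orthogonality gives $\langle f\rangle=0$, and Eq. (5) gives

$$J_k\langle\psi_2|e_k|\psi_1\rangle=\big\langle c_k(\pi)[f(\pi_k)-f(\pi)]\big\rangle+\langle c_kf\rangle . \tag{19}$$

The first term is strictly positive for even $k$ and strictly negative for odd $k$.

For the second term we use an argument of Harris [18]. Let $b$ be increasing. Put $b_\tau=e^{\tau(T-\mu_1)}b$, and define $f_\tau$ likewise. Both remain increasing, and they converge to their means as $\tau\to\infty$. Since $\langle Tu\rangle=\mu_1\langle u\rangle$ for every function $u$,

$$\frac{d}{d\tau}\langle b_\tau f_\tau\rangle=-\Big\langle\sum_kc_k(\pi)\,[b_\tau(\pi_k)-b_\tau(\pi)]\,[f_\tau(\pi_k)-f_\tau(\pi)]\Big\rangle\le0 .$$

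The sign follows because $\pi_k$ and $\pi$ are always comparable. Hence $\langle bf\rangle\ge\langle b\rangle\langle f\rangle=0$.

By Lemma 2 we may take $b=(-1)^kc_k$, which proves Theorem 1(c). Any small distortion that weakens double bonds and strengthens single bonds therefore couples the $2^1A_g^+$ state to the ground state, with no cancellation between bonds.

## VIII. Discussion and Conclusions

In the covalent limit, the symmetry of the dark state and the sign of its triplet-pair binding energy are independent of chain length, bond alternation and lattice model. The singlet-quintet splitting is already positive through superexchange alone. The full model inherits these properties at strong coupling, together with the relaxed $2^1A_g^+/1^1B_u^-$ ordering found numerically in [4].

Two examples show the scope of Theorem 1. For butadiene, direct diagonalisation gives

$$\Delta E_{TT}=\tfrac12\Big(J_o+J_2-\sqrt{J_o^2-J_oJ_2+J_2^2}\,\Big),\qquad J_o=J_1+J_3 .$$

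This is positive but vanishes as $J_2\to0$, so no positive margin holds for all geometries.

Next, couple each of $n\ge4$ spins to each of $n$ others with unit antiferromagnetic exchange. The Lieb-Mattis theorem still applies. However, the quintet excitation energy is 3, while the first excited singlet lies at $n$ and is degenerate. Our ordering thus depends on the chain structure, and does not follow from bipartiteness.

Our results have three limitations:

- Theorem 1 holds for every even $N\ge4$, but the threshold $t_*$ in Theorem 2 depends on $N$. We have not shown that it reaches the physical parameters $t_0=2.539$ eV and $U=10.06$ eV, where the evidence remains numerical.
- Equation (14) measures binding against the quintet of the same chain, and gives no positive lower bound as $N\to\infty$. It does not settle the long-chain unbinding predicted in [6].
- We have not determined the relaxed soliton profiles.

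Extending Lemma 2 to diagrams that contain ionic sites would be a natural route to intermediate coupling.
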